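\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MCE}{MCE}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Classifiability of simple $k$-graph algebras]{Classifiability of simple $C^*$-algebras associated to higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
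\subjclass{Primary 46L05; Secondary 46L35}
\keywords{Graph algebra, $k$-graph, Jiang--Su algebra, nuclear dimension}

\begin{document}

\begin{abstract}
We prove that every simple twisted $C^*$-algebra of a finitely aligned $k$-graph is elementary or $\Zz$-stable. So the cofinality and aperiodicity conditions that characterise simplicity of a $k$-graph algebra also force nuclear dimension at most one, and place the algebra within the scope of classification by $K$-theory and traces. We deduce this from a $\Zz$-stability theorem for ample groupoids graded by an abelian group, in which isotropy may occur on sets of positive measure. We also show that this theorem fails without the grading, even if all isotropy is abelian.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a row-finite directed graph with no sources. Two results say when the graph algebra $C^*(E)$ is simple, and what it then looks like:
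\begin{enumerate}\renewcommand{\theenumi}{\arabic{enumi}}
\item\label{it:when} $C^*(E)$ is simple exactly when $E$ is cofinal and each of its cycles has an entrance \cite{BPRS}; and
\item\label{it:what} if $C^*(E)$ is simple, then it is AF or purely infinite \cite{KPR}, and so is classified by $K$-theory.
\end{enumerate}

Robertson and Sims \cite{RS} extended~\eqref{it:when} to the $k$-graphs of Kumjian and Pask \cite{KP}: a row-finite $k$-graph with no sources has a simple $C^*$-algebra if and only if it is cofinal and has no local periodicity. The criterion was later established for all finitely aligned $k$-graphs; see \cite{LS}. Statement~\eqref{it:what} is false as it stands for $k\ge2$, since simple A$\TT$ algebras with nonzero $K_1$ occur \cite{PRRS}. Its natural replacement is that simple $k$-graph algebras, other than the elementary ones, absorb the Jiang--Su algebra $\Zz$. This is the one hypothesis of the classification theorem that has been missing for them.

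Several cases are known. Clark, an Huef and Sims \cite{CaHS} characterised stable finiteness for cofinal $k$-graphs. Pask, Sierakowski and Sims \cite{PSS} proved that unital simple $k$-graph algebras are stably finite or purely infinite, and Pask \cite{P} studies regularity in the purely infinite case. The strongest results come from two recent papers on minimal amenable ample groupoids, both building on work of Glasner and Liu \cite{GL}. Liu, Ma and Wu \cite{LMW} prove that these groupoids have comparison, which settles the untwisted case when there is no trace. Elek and Tim\'ar \cite{ET} prove that the \emph{principal} ones with an invariant measure are almost finite, and $\Zz$-stability then follows from \cite{MW}. This leaves the stably finite algebras of $k$-graphs with periodic paths, and such paths can have positive measure. Theorems on crossed products such as \cite{HW, OAI} do not cover these in general. A $k$-graph algebra is stably a crossed product of an AF algebra by $\ZZ^k$, but that AF algebra need be neither commutative nor simple.

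Here we settle all cases. Theorem~\ref{thm:main} shows that every simple $k$-graph algebra is elementary or $\Zz$-stable, and so has nuclear dimension at most one, which is the optimal bound. It allows sources, infinite receivers and twisting by a $2$-cocycle, and it includes the twisted algebras that are simple although the $k$-graph is periodic. Corollary~\ref{cor:class} records the consequences for classification. The source of these results is Theorem~\ref{thm:groupoid}, on groupoids graded by an abelian group. One might hope to remove the grading from that theorem, but Appendix~\ref{app} shows that this is impossible. We make no claim about non-simple $k$-graph algebras; for $k=1$ their nuclear dimension is at most two \cite{EFS}.

We verify the criterion of Hirshberg and Orovitz \cite{HO} using matrix units that permute copies of a tile, an idea taken from \cite{CJKMST, Kerr, MW}. The exhaustion by F{\o}lner sets is modelled on \cite{CFW}. The new ingredient is the treatment of isotropy. Our tiles are subsets of orbits and may contain nontrivial loops; the grading lets us both match these loops between copies and make the base of a tower almost invariant under them. The comparison property that we need is contained in \cite{LMW}. We give a short proof of it for $k$-graphs, so that Theorem~\ref{thm:main} does not depend on that preprint.

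\section{Preliminaries}

We fix notation and state the main results that we use. See \cite{KP, RSY, SWW} for background on $k$-graphs.

\vskip0.25em\textbf{Higher-rank graphs.} A \emph{$k$-graph} is a countable nonempty category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\alpha\beta$ with $d(\alpha)=m$ and $d(\beta)=n$. Let $\MCE(\alpha,\beta)$ be the set of paths in $\alpha\Lambda\cap\beta\Lambda$ of degree $d(\alpha)\vee d(\beta)$. We call $\Lambda$ \emph{finitely aligned} if these sets are finite; every row-finite $k$-graph is finitely aligned. A set $E\subseteq v\Lambda$ is \emph{exhaustive} if each path in $v\Lambda$ has a common extension with a member of $E$.

Following \cite{LS}, $\Lambda$ is \emph{aperiodic} if for all $\alpha\ne\beta$ with the same source there is $\lambda$ with $\MCE(\alpha\lambda,\beta\lambda)=\emptyset$. It is \emph{cofinal} if for all vertices $v,w$ there is a finite exhaustive $E\subseteq w\Lambda$ with $v\Lambda s(\lambda)\neq\emptyset$ for all $\lambda\in E$. For row-finite $k$-graphs with no sources these are equivalent to the conditions of \cite{RS}.

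A \emph{$2$-cocycle} is a $\TT$-valued function $c$ on composable pairs, equal to $1$ when either argument is a vertex, with $c(\alpha,\beta)c(\alpha\beta,\lambda)=c(\beta,\lambda)c(\alpha,\beta\lambda)$. The algebra $C^*(\Lambda,c)$ is universal for partial isometries $s_\lambda$ such that the $s_v$ are orthogonal projections,
\[
s_\alpha s_\beta=c(\alpha,\beta)s_{\alpha\beta},\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_\alpha s_\alpha^*s_\beta s_\beta^*=\sum_{\lambda\in\MCE(\alpha,\beta)}s_\lambda s_\lambda^*,
\]
and $\prod_{\lambda\in E}(s_v-s_\lambda s_\lambda^*)=0$ for each finite exhaustive $E\subseteq v\Lambda$. It is separable and nuclear and satisfies the UCT \cite{SWW}. When $c=1$ it is $C^*(\Lambda)$.

\vskip0.25em\textbf{Groupoids and monomials.} Our groupoids are second countable, Hausdorff and ample, and \emph{bisection} means compact open bisection. Let $G$ have compact unit space $X$, and write $M(G)$ for the set of invariant Borel probability measures on $X$. For clopen $Y,V\subseteq X$, we write $Y\prec V$ if some bisection has source $Y$ and range contained in $V$.

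Given a twist $\Sigma$ over $G$, we regard $C_c(G,\Sigma)\subseteq C^*_r(G,\Sigma)$ as sections of the associated line bundle. If $G$ is amenable, then $C^*_r(G,\Sigma)$ is nuclear \cite{Tak}. A \emph{monomial} is a continuous section of modulus one on some bisection and zero elsewhere. Every bisection supports one, and monomials form an inverse semigroup of partial isometries. A monomial $u$ has a clopen domain $\dom u=s(\supp u)$ and induces a partial homeomorphism $x\mapsto u\cdot x$ of $X$. We write $u\cdot Y$ for the image of $Y\cap\dom u$. An assertion such as $u\cdot x\in Y$ includes that $x\in\dom u$.

For $a\in C_c(G,\Sigma)$ put $|a|_x=\sum_{s(\gamma)=x}|a(\gamma)|$, which is continuous in $x$. If $u$ is a monomial, then $|ua|_x\le|a|_x$, and $|au|_x=|a|_{u\cdot x}$ for $x\in\dom u$. If $u,u'$ are monomials and $|u-u'|_x<1$, then either $x$ is in neither domain, or their supports contain the same arrow with source $x$. A section supported on a bisection has norm equal to its supremum norm. So for clopen $Z$ and $\eps<1$,
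\begin{equation}\label{eq:norm}
|u-u'|_x\le\eps\text{ for all }x\in Z\quad\Longrightarrow\quad\|(u-u')1_Z\|\le\eps.
\end{equation}

\vskip0.25em\textbf{$\Zz$-stability.} A $C^*$-algebra $A$ is \emph{$\Zz$-stable} if $A\cong A\otimes\Zz$, and \emph{elementary} if it is isomorphic to the compact operators on a Hilbert space. For separable algebras, $\Zz$-stability and nuclear dimension are invariant under stable isomorphism \cite{TW1, WZ}. We write $\precsim$ for Cuntz subequivalence and $\theta_{pq}$ for the matrix units of $M_n$. An \emph{order zero map} is a completely positive contraction preserving orthogonality.

Let $A$ be simple, separable, unital, nuclear and infinite-dimensional. By \cite[Theorem~4.1]{HO}, $A$ is $\Zz$-stable provided that for every $n$, finite $\Ff\subseteq A$, $\eps>0$ and nonzero $a\in A_+$, there is an order zero map $\phi:M_n\to A$ with $1-\phi(1)\precsim a$ and
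\begin{equation}\label{eq:central}
\|[\phi(\theta_{pq}),f]\|<\eps\quad\text{for all $p,q\le n$ and $f\in\Ff$.}
\end{equation}
If such an $A$ is $\Zz$-stable, then it has nuclear dimension at most one \cite{CETWW}.

\section{Results}

\begin{dfn}
A \emph{graded Cantor groupoid} is a minimal amenable groupoid $G$ whose unit space is a Cantor set, together with a continuous homomorphism $d$ from $G$ to a discrete abelian group such that $R=d^{-1}(0)$ is principal. We say that the kernel $R$ is \emph{AF} if each compact subset of $R$ lies in a compact open subgroupoid of $R$.
\end{dfn}

Since $R$ is principal, an arrow is determined by its source, range and degree. Since orbits are dense in a Cantor set, they are infinite.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a finitely aligned $k$-graph and let $c$ be a $2$-cocycle on $\Lambda$. The following are equivalent:
\begin{enumerate}
\item\label{it:simple} $C^*(\Lambda,c)$ is simple;
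\item\label{it:Z} $C^*(\Lambda,c)$ is elementary, or is simple and $\Zz$-stable;
\item\label{it:dim} $C^*(\Lambda,c)$ is simple and has nuclear dimension at most one.
\end{enumerate}
When $c=1$, they hold if and only if $\Lambda$ is cofinal and aperiodic.
\end{theorem}

\begin{theorem}\label{thm:groupoid}
Let $\Sigma$ be a twist over a graded Cantor groupoid $G$. If $C^*_r(G,\Sigma)$ is simple, then it is $\Zz$-stable.
\end{theorem}

To see why isotropy cannot be ignored, consider the $2$-graph with vertices $j\ge1$, a set $B_j$ of $j2^j$ edges of degree $e_1$ with range $j$ and source $j+1$, and one loop $f_j$ of degree $e_2$ at each $j$. Take the factorisation rules $f_jb=\pi_j(b)f_{j+1}$, where $\pi_j$ cyclically permutes $j$ elements of $B_j$ and fixes the rest. This $2$-graph is cofinal and aperiodic. Its infinite paths with range $1$ form the space $\prod_jB_j$, on which the uniform product measure is invariant. The paths of period $e_2$ have measure at least $\prod_j(1-2^{-j})>0$.

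Until Theorem~\ref{thm:groupoid} is proved, we fix a graded Cantor groupoid $G$ with unit space $X$ and a twist $\Sigma$, and put $A=C^*_r(G,\Sigma)$. Most of the work goes into the following proposition.

\begin{prop}\label{prp:central}
Let $n\ge1$, let $\Ff\subseteq A$ be finite and let $\eps>0$.
\begin{enumerate}
\item\label{it:nonzero} There are an order zero map $\phi:M_n\to A$ satisfying~\eqref{eq:central} and a nonempty clopen $V\subseteq X$ such that $\phi(\theta_{11})1_V=1_V$.
\item\label{it:large} There are an order zero map $\phi:M_n\to A$ satisfying~\eqref{eq:central} and a clopen $Y\subseteq X$ such that $1-\phi(1)\le1_Y$ and $\mu(Y)<\eps$ for all $\mu\in M(G)$.
\end{enumerate}
\end{prop}

The proof needs some notation and five lemmas. Call a monomial \emph{homogeneous} if $d$ is constant on its support. Fix a countable set $\Ss$ of homogeneous monomials which is closed under products and adjoints, contains $1_Z$ for each clopen $Z\subseteq X$, and contains a monomial with support $U$ for each bisection $U$ on which $d$ is constant. The span of $\Ss$ is dense in $A$. If $u,u'\in\Ss$ have the same degree, then
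\begin{equation}\label{eq:clopen}
\{x:u\cdot x=u'\cdot x\}=s(\supp u\cap\supp u')\quad\text{is clopen.}
\end{equation}

Fix $n$, a finite set $\Uu\subseteq\Ss$ closed under adjoints, and $0<\eps<1$. Regard $X$ as a graph with an edge labelled $u$ from $x$ to $u\cdot x$ for each $u\in\Uu$ and $x\in\dom u$. Write $\dist$ for the path distance. The first lemma passes from commutation away from a clopen set to commutation in norm.

\begin{lemma}\label{lem:taper}
Let $(v_{pq})_{p,q\le n}$ be a system of matrix units consisting of monomials, with $\sum_pv_{pp}=1_D$. Let $Y\supseteq X\setminus D$ be clopen. Suppose that $v_{pq}\cdot Y\subseteq Y$ and $|[v_{pq},u]|_x\le\eps$ for all $p,q$, all $u\in\Uu$ and all $x\notin Y$. Fix an integer $L\ge1/\eps$ and put $h(x)=\min\{1,\dist(x,Y)/L\}$. Then $\phi(\theta_{pq})=hv_{pq}$ defines an order zero map with $\phi(1)=h$ and $\|[\phi(\theta_{pq}),u]\|\le2\eps$ for $u\in\Uu$.
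\end{lemma}
\begin{proof}
The function $h$ is locally constant and vanishes on $Y$. We show by induction on $j$ that if $x\in\dom v_{pq}$ and $\dist(x,Y)\le j$, then $\dist(v_{pq}\cdot x,Y)\le j$. This holds by hypothesis if $x\in Y$. Otherwise choose $u\in\Uu$ with $\dist(u\cdot x,Y)\le j-1$. As $x\in\dom uv_{qq}$ and $|[v_{qq},u]|_x<1$, we have $u\cdot x\in\dom v_{qq}=\dom v_{pq}$. Now $|[v_{pq},u]|_x<1$ gives $u\cdot(v_{pq}\cdot x)=v_{pq}\cdot(u\cdot x)$, and the inductive hypothesis applies to $u\cdot x$.

By symmetry $h(v_{pq}\cdot x)=h(x)$. So $h$ commutes with the $v_{pq}$, and $\phi$ is an order zero map. We have $\|[h,u]\|\le1/L$, and $\|[v_{pq},u]h\|\le\eps$ by~\eqref{eq:norm}. Finally, $[hv_{pq},u]=v_{pq}[h,u]+[v_{pq},u]h$.
\end{proof}

The matrix units will be assembled from the following data.

\begin{dfn}
A \emph{pattern} consists of a finite nonempty set $I\subseteq\NN$, a set $E\subseteq I\times\Uu\times I$, elements $\ell_{p,i}\in\Ss$ for $p\le n$ and $i\in I$, elements $t_e\in\Ss$ for $e\in E$, and a nonempty clopen set $W$, such that:
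\begin{enumerate}
\item[(P1)] $W\subseteq\dom\ell_{p,i}$, and the $n|I|$ sets $\ell_{p,i}\cdot W$ are pairwise disjoint;
\item[(P2)] for $i\in I$ and $u\in\Uu$, the set $\bigcup_p\ell_{p,i}\cdot W$ is contained in $\dom u$ or disjoint from it;
\item[(P3)] $|u\ell_{p,i}-\ell_{p,j}t_e|_w\le\eps/2$ for $e=(i,u,j)\in E$, $p\le n$ and $w\in W$.
\end{enumerate}
A pair $(i,u)$ is an \emph{exit} if $\ell_{1,i}\cdot W\subseteq\dom u$ and there is no $j$ with $(i,u,j)\in E$. A \emph{centre} is a point of $W$ fixed by every $t_e$.
\end{dfn}

There are only countably many patterns.

\begin{lemma}\label{lem:units}
Given a pattern and a clopen set $W^*\subseteq W$, the monomials
\[
v_{pq}=\sum_{i\in I}\ell_{p,i}1_{W^*}\ell_{q,i}^*
\]
form a system of matrix units with $\sum_pv_{pp}=1_D$, where $D=\bigcup_{p,i}\ell_{p,i}\cdot W^*$. Suppose that $w\in W^*$, that $t_e\cdot w\in W^*$ for all $e\in E$, and that $(i,u)$ is not an exit. Let $x=\ell_{q',i}\cdot w$ for some $q'\le n$. Then $|[v_{pq},u]|_x\le\eps$ for all $p,q$, and $u\cdot x\in D$ if $x\in\dom u$.
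\end{lemma}
\begin{proof}
By (P1), the $v_{pq}$ are matrix units, and for each $j\in I$,
\begin{equation}\label{eq:move}
v_{pq}\ell_{q',j}1_{W^*}=\delta_{q,q'}\ell_{p,j}1_{W^*}.
\end{equation}
If $x\notin\dom u$, then (P2) shows that $|v_{pq}u|_x=|uv_{pq}|_x=0$. Otherwise there is some $e=(i,u,j)\in E$, and (P3) gives $u\cdot x=\ell_{q',j}\cdot(t_e\cdot w)\in D$. By (P3) and~\eqref{eq:move}, both $v_{pq}u\ell_{q',i}$ and $uv_{pq}\ell_{q',i}$ are within $\eps/2$ of $\delta_{q,q'}\ell_{p,j}t_e$ in the seminorm $|\cdot|_w$. Hence $|[v_{pq},u]|_x=|[v_{pq},u]\ell_{q',i}|_w\le\eps$.
\end{proof}

A \emph{cluster} is a finite nonempty subset of $X$ that induces a connected subgraph. Two clusters are \emph{isomorphic} if there is a bijection $x\mapsto x'$ between them such that, for $u\in\Uu$ and $x,y$ in the first cluster, $x\in\dom u\Leftrightarrow x'\in\dom u$ and $u\cdot x=y\Leftrightarrow u\cdot x'=y'$. There are finitely many isomorphism classes of each cardinality. The next two lemmas are where we use the grading.

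\begin{lemma}\label{lem:pattern}
Suppose that some orbit contains an infinite family of pairwise disjoint isomorphic clusters. Then there are members $F_1,\dots,F_n$ of the family and a pattern with a centre $z$ such that $F_p=\{\ell_{p,i}\cdot z:i\in I\}$ for each $p$, and $(i,u)$ is an exit if and only if $u\cdot(\ell_{p,i}\cdot z)\in X\setminus F_p$.
\end{lemma}
\begin{proof}
Write the clusters as $F_p=\{x_{p,i}:i\in I\}$ for $p\ge1$, with $0\in I$ and the indexing compatible with the isomorphisms. Let $E$ be the set of $(i,u,j)$ with $u\cdot x_{p,i}=x_{p,j}$, which does not depend on $p$. By connectedness there are products $b_i$ of elements of $\Uu$, with $b_0=1$, such that $b_i\cdot x_{p,0}=x_{p,i}$ for all $p$. Fix $z$ in the orbit, choose $a_p\in\Ss$ with $a_p\cdot z=x_{p,0}$, and put $\ell_{p,i}=b_ia_p$.

For $e=(i,u,j)\in E$, the monomial $t_{p,e}=\ell_{p,j}^*u\ell_{p,i}$ fixes $z$. Its degree is $d(u)+d(b_i)-d(b_j)$, whatever the value of $p$. So the arrow $\gamma_e\in\supp t_{p,e}$ with source $z$ is also independent of $p$. The tuples $(t_{p,e}(\gamma_e))_{e\in E}$ lie in a finite product of circles, so $n$ of them are within less than $\eps/2$ of one another in each coordinate. Relabel these as $p=1,\dots,n$, and put $t_e=t_{1,e}$. Then
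\[
|u\ell_{p,i}-\ell_{p,j}t_e|_z=|t_{p,e}-t_e|_z<\eps/2.
\]
The points $x_{p,i}$ are distinct and domains are clopen. So (P1)--(P3) hold for any small enough clopen neighbourhood $W$ of $z$.
\end{proof}

The $t_e$ fix a centre, but they may move points arbitrarily close to it. We control the resulting error for all invariant measures at once.

\begin{lemma}\label{lem:box}
Let $(t_e)_{e\in E}$ be a finite family in $\Ss$, let $W'\subseteq X$ be clopen and let $\eta>0$. There is a clopen set $W^*\subseteq W'$, containing every point of $W'$ fixed by all the $t_e$, such that for all $\mu\in M(G)$,
\[
\mu\big(\{w\in W^*:t_e\cdot w\in W^*\text{ for all }e\}\big)\ge(1-\eta)\mu(W^*).
\]
\end{lemma}
\begin{proof}
Fix a positive integer $L\ge|E|/\eta$, and let $B=\{0,\dots,L-1\}^E$. For $\beta\in B$ put $t^\beta=\prod_et_e^{\beta_e}$, with the factors in a fixed order. Let $Z$ be the set of $y$ such that $t^\beta\cdot y\in W'$ for all $\beta\in B$, and $t_et^\beta\cdot y=t^{\beta+\delta_e}\cdot y$ whenever $\beta$ and $\beta+\delta_e$ are in $B$. By~\eqref{eq:clopen}, $Z$ is clopen. It contains the common fixed points in $W'$. Put $W^*=\bigcup_\beta t^\beta\cdot Z$.

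Fix $e$, and let $C_e$ be the set of $w\in W^*$ for which $t_e\cdot w\in W^*$ fails. If $w=t^\beta\cdot y\in C_e$ with $y\in Z$, then $\beta_e=L-1$. Hence $(t_e^*)^j\cdot w=t^{\beta-j\delta_e}\cdot y\in W^*$ for $0\le j<L$. Starting from a point of $(t_e^*)^j\cdot C_e$, we can apply $t_e$ exactly $j$ times while remaining in $W^*$. So these $L$ sets are disjoint. Each has measure $\mu(C_e)$, giving $\mu(C_e)\le\mu(W^*)/L$. Now sum over $e$.
\end{proof}

For a cluster $F\subseteq\Omega\subseteq X$, let $\partial_\Omega F$ be the set of points of $F$ with a neighbour in $\Omega\setminus F$.

\begin{lemma}\label{lem:folner}
Let $\mu\in M(G)$, let $\Omega\subseteq X$ be Borel with $\mu(\Omega)>0$, and let $\eta>0$. Then some orbit contains infinitely many pairwise disjoint isomorphic clusters $F\subseteq\Omega$ with $|\partial_\Omega F|\le\eta|F|$.
\end{lemma}
\begin{proof}
Pushing approximately invariant means for $G$ forward to the orbits shows that the orbit equivalence relation is amenable. By the Connes--Feldman--Weiss theorem \cite{CFW}, after discarding an invariant null set it is an increasing union of Borel equivalence relations $\Ee_j$ with finite classes. For $x\in\Omega$, let $F_j(x)$ be the connected component of $x$ in $\Omega\cap[x]_{\Ee_j}$. For each $j$ these clusters partition $\Omega$. Since $x$ has finitely many neighbours, $x\notin\partial_\Omega F_j(x)$ for large $j$. So invariance of $\mu$ gives
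\[
\int_\Omega\frac{|\partial_\Omega F_j(x)|}{|F_j(x)|}\,d\mu(x)=\mu\big(\{x\in\Omega:x\in\partial_\Omega F_j(x)\}\big)\longrightarrow0.
\]
Hence there are $j$ and a Borel set $\Omega'\subseteq\Omega$ of positive measure on which the integrand is at most $\eta$ and the isomorphism class of $F_j(x)$ is constant.

It suffices to show that $\Omega'$ has infinite intersection with some orbit. If not, it contains a Borel set $T$ of positive measure meeting each orbit at most once. The saturation of $T$ then has measure $\int_T|G\cdot x|\,d\mu(x)=\infty$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:central}]
The span of $\Ss$ is dense and $\eps$ is arbitrary. So it is enough to achieve $\|[\phi(\theta_{pq}),u]\|\le2\eps$ for $u\in\Uu$ in place of~\eqref{eq:central}. Fix an integer $L\ge1/\eps$.

\eqref{it:nonzero}. Consider the balls of radius $L$ about the points of one orbit. They are clusters of bounded size, and each meets only finitely many others. So infinitely many of them are pairwise disjoint and isomorphic. Lemma~\ref{lem:pattern} gives a pattern with centre $z$ and balls $F_1,\dots,F_n$. Apply Lemma~\ref{lem:units} with $W^*=W$. Let $W^\circ=\{w\in W:t_e\cdot w\in W\text{ for all }e\}$, which contains $z$, and let $I^\circ$ be the set of $i$ for which no $(i,u)$ is an exit. Then
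\[
Y=X\setminus\bigcup_{p\le n,\ i\in I^\circ}\ell_{p,i}\cdot W^\circ
\]
satisfies the hypotheses of Lemma~\ref{lem:taper}. Let $F_1$ be the ball about $x_0$. A point at distance less than $L$ from $x_0$ has all its neighbours in $F_1$, and so is not in $Y$. Hence $h(x_0)=1$, and we may take $V=h^{-1}(1)\cap\dom v_{11}$.

\eqref{it:large}. Fix $\eta>0$, to be specified at the end. List the patterns as $\pi_1,\pi_2,\dots$, each one occurring infinitely often. We construct clopen sets $X=\Omega_1\supseteq\Omega_2\supseteq\cdots$ recursively.

Given $\Omega_m$, we use the data of $\pi_m$. Say that $(p,i)$ \emph{leaks at} $w\in W$ if there is an exit $(i,u)$ with $u\ell_{p,i}\cdot w\in\Omega_m$. Let $W'_m$ be the clopen set of those $w\in W$ such that $\ell_{p,i}\cdot w\in\Omega_m$ for all $p,i$, and at most $\eta n|I|$ pairs leak at $w$. Apply Lemma~\ref{lem:box} to $W'_m$ to obtain $W^*_m$, and then Lemma~\ref{lem:units} to obtain matrix units $v^{(m)}_{pq}$ and a set $D_m\subseteq\Omega_m$. Put $\Omega_{m+1}=\Omega_m\setminus D_m$.

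Let $C_m\subseteq D_m$ be the clopen set of points $\ell_{p,i}\cdot w$, with $w\in W_m^*$, such that either $(p,i)$ leaks at $w$, or $t_e\cdot w\in W_m^*$ fails for some $e$. For $\mu\in M(G)$, each of these two alternatives contributes measure at most $\eta n|I|\mu(W_m^*)=\eta\mu(D_m)$. So
\begin{equation}\label{eq:cut}
\mu(C_m)\le2\eta\mu(D_m).
\end{equation}
By Lemma~\ref{lem:units}, for $x\in D_m\setminus C_m$ and $u\in\Uu$ one of the following holds:
\begin{enumerate}
\item[(a)] $u\cdot x\in X\setminus\Omega_m$; or
\item[(b)] $|[v^{(m)}_{pq},u]|_x\le\eps$ for all $p,q$, and $u\cdot x\in D_m$ if $x\in\dom u$.
\end{enumerate}

We claim that $\Omega=\bigcap_m\Omega_m$ is null for every $\mu\in M(G)$. If not, Lemmas \ref{lem:folner} and~\ref{lem:pattern} give clusters $F_1,\dots,F_n\subseteq\Omega$ with $|\partial_\Omega F_p|\le\eta|F_p|$, and a corresponding pattern $\pi$ with centre $z$. These clusters have finitely many neighbours. So we can choose $m$ with $\pi_m=\pi$ such that each neighbour lying in $\Omega_m$ lies in $\Omega$. Then $(p,i)$ leaks at $z$ only if $\ell_{p,i}\cdot z\in\partial_\Omega F_p$, so $z\in W'_m$. As $z$ is a centre, $z\in W^*_m$. Hence $F_1\subseteq D_m$, contradicting $F_1\subseteq\Omega$.

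The functions $\mu\mapsto\mu(\Omega_m)$ are continuous on the compact set $M(G)$ and decrease to zero. By Dini's theorem there is $T$ such that $\mu(\Omega_T)<\eta$ for all $\mu\in M(G)$. Put
\[
v_{pq}=\sum_{m<T}v^{(m)}_{pq},\qquad C=\bigcup_{m<T}C_m,\qquad Y_0=\Omega_T\cup C\cup\bigcup_{u\in\Uu}u\cdot C.
\]
The $v_{pq}$ are monomial matrix units with $\sum_pv_{pp}=1_{X\setminus\Omega_T}$. By~\eqref{eq:cut}, $\mu(Y_0)\le(3+2|\Uu|)\eta$.

Let $x\notin Y_0$, say $x\in D_m$, and let $u\in\Uu$. Suppose that (a) holds. Then $y=u\cdot x$ is in $D_l$ for some $l<m$, and $u^*\cdot y=x\in\Omega_l\setminus D_l$. So neither (a) nor (b) holds for $y$ and $u^*$ at stage $l$. This forces $y\in C_l$ and hence $x\in Y_0$, a contradiction. Thus (b) holds, and $|[v_{pq},u]|_x=|[v^{(m)}_{pq},u]|_x\le\eps$.

Lemma~\ref{lem:taper} therefore applies to $Y_1=Y_0\cup\bigcup_{p,q}v_{pq}\cdot Y_0$, and $\mu(Y_1)\le n\mu(Y_0)$. The resulting map satisfies $1-\phi(1)\le1_Y$, where $Y=\{x:\dist(x,Y_1)\le L\}$. We have
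\[
\mu(Y)\le(1+|\Uu|)^Ln(3+2|\Uu|)\eta,
\]
and this is less than $\eps$ if $\eta$ was chosen small enough.
\end{proof}

We next compare small clopen sets with a given one. The statement of the next proposition is not new: by \cite[Theorem~B]{LMW}, in any minimal amenable groupoid with compact unit space, nonempty clopen sets satisfy $Y\prec V$ whenever $\mu(Y)<\mu(V)$ for all $\mu\in M(G)$. Our proof splits $Y$ into a part that can be moved by counting and a part of polynomial growth. The treatment of the second part adapts ideas from \cite{DZ, Nar}.

\begin{prop}\label{prp:comparison}
Suppose that $d$ takes values in $\ZZ^k$ and has AF kernel. For each nonempty clopen $V\subseteq X$ there is $\delta>0$ such that $Y\prec V$ whenever $Y$ is clopen and $\mu(Y)<\delta$ for all $\mu\in M(G)$.
\end{prop}
\begin{proof}
Since orbits are dense and infinite, $V$ contains a nonempty clopen set $V_0$ and a disjoint image of $V_0$ under a bisection. Put $N=2^{k+1}$. Finitely many translates of $V_0$ cover $X$, so there is $\delta>0$ with $N\delta\le\mu(V_0)$ for all $\mu\in M(G)$. Let $Y$ be as in the statement. It suffices to partition $Y$ into clopen sets $Y',Y''$ with $Y'\prec V_0$ and $Y''\prec V_0$.

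In the type semigroup of $G$, the class $[V_0]$ is an order unit. Each state normalised at $[V_0]$ is a multiple of some $\mu\in M(G)$, and so is less than $1$ at $N[Y]$. By \cite[Proposition~2.1]{OPR}, these two facts imply that $mN[Y]\le m[V_0]$ for some $m\ge1$. Sum the indicator functions of bisections implementing this inequality and divide by $m$. We obtain a locally constant, compactly supported $f:G\to[0,\infty)$ with
\begin{equation}\label{eq:flow}
\sum_{s(\gamma)=x}f(\gamma)=N1_Y(x)\quad\text{and}\quad\sum_{r(\gamma)=x}f(\gamma)\le1_{V_0}(x)\qquad(x\in X).
\end{equation}
Let $K=X\cup\supp f\cup(\supp f)^{-1}$ and $M=|d(K)|$, and choose an integer $C\ge1$ with $d(K)\subseteq[-C,C]^k$. Put $\rho_j=2^{j+1}-2$, and fix $J\ge1$ such that
\begin{equation}\label{eq:J}
N^J>M(2C\rho_J+1)^k.
\end{equation}
Choose compact open subgroupoids $\Ee,\Ee'$ of $R$ with $\Ee\supseteq K^{2\rho_J}\cap R$ and $\Ee'\supseteq K\Ee K\cap R$. Both are equivalence relations on $X$ with finite classes.

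For $g\in d(K)$ let $K_g=\supp f\cap d^{-1}(g)$. For an $\Ee$-class $Q$ put
\[
f_g(Q)=N^{-1}\sum_{\gamma\in K_g,\ s(\gamma)\in Q}f(\gamma),
\]
so that $\sum_gf_g(Q)=|Q\cap Y|$. Decompose $\Ee$ into clopen towers on whose levels $1_Y$ and the functions $x\mapsto f_g([x]_\Ee)$ are constant \cite[Lemma~3.4]{GPS}. By selecting levels we obtain disjoint clopen sets $Y_g\subseteq Y$ with $|Y_g\cap Q|=\lfloor f_g(Q)\rfloor$ for every $Q$. Put $Y'=\bigcup_gY_g$ and $Y''=Y\setminus Y'$. Each $\Ee$-class contains at most $M$ points of $Y''$.

We match each of $Y'$ and $Y''$ into $V_0$ greedily. That is, we run through a finite list of bisections, and use each in turn to match every unmatched point whose image is an unused point of $V_0$. The arrows used form a bisection, so we need only check that no point is left unmatched.

For $Y'$, take bisections whose union is $\bigcup_g\Ee'K_g\Ee Y_g$. By the choice of $\Ee'$, the ranges of the arrows in this union with a given source $y\in Y'$ form a single $\Ee'$-class $\tau(y)$. If $y\in Y_g$, this class contains $r(\gamma)$ for every $\gamma\in K_g$ with $s(\gamma)\in[y]_\Ee$. So for each $\Ee'$-class $Q'$,
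\[
|\tau^{-1}(Q')|\le N^{-1}\sum_{r(\gamma)\in Q'}f(\gamma)\le|Q'\cap V_0|.
\]
If $y$ were left unmatched, then all of $\tau(y)\cap V_0$ would be used by other points of $\tau^{-1}(\tau(y))$, contradicting this inequality.

For $Y''$, list first bisections with union $K$, then bisections with union $K^2$, and so on up to $K^{\rho_J}$. Suppose that $x\in Y''$ is left unmatched. Let $B_\rho$ be the set of ranges of arrows in $K^\rho$ with source $x$, with $B_0=\{x\}$, and put $b(\rho)=|Y''\cap B_\rho|$. For $1\le\rho\le\rho_J$, once the bisections for $K^\rho$ have been treated, every point of $V_0\cap B_\rho$ is matched to a point of $Y''\cap B_{2\rho}$. With~\eqref{eq:flow} this gives
\[
Nb(\rho-1)\le|V_0\cap B_\rho|\le b(2\rho).
\]
Taking $\rho=\rho_j+1$ yields $b(\rho_{j+1})\ge Nb(\rho_j)$ for $0\le j<J$, and so $b(\rho_J)\ge N^J$. On the other hand, arrows in $K^{\rho_J}$ with source $x$ and equal degrees have $\Ee$-equivalent ranges. Hence $b(\rho_J)\le M(2C\rho_J+1)^k$, contradicting~\eqref{eq:J}.
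\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}]
Let $a\in A_+$ be nonzero. We first find a nonempty clopen $V$ with $1_V\precsim a$. As $A$ is simple and unital, we can write $1=\sum_{p=1}^nb_p^*ab_p$. Apply Proposition~\ref{prp:central}\eqref{it:nonzero} to the set $\{b_p^*ab_q\}$ with $\eps<n^{-2}$, and put $b=\sum_pb_p\phi(\theta_{p1})$. Then $b^*ab$ is at distance less than $1$ from
\[
\sum_{p,q}b_p^*ab_q\,\phi(\theta_{1p})\phi(\theta_{q1})=\phi(\theta_{11})^2.
\]
So $\|1_Vb^*ab1_V-1_V\|<1$, and hence $1_V\precsim a$.

There is $\delta>0$ such that $Y\prec V$ for each clopen $Y$ with $\mu(Y)<\delta$ for all $\mu\in M(G)$. This is Proposition~\ref{prp:comparison} when that applies, and follows from \cite[Theorem~B]{LMW} in general. Now let $n$, $\Ff$ and $\eps<\delta$ be arbitrary. Proposition~\ref{prp:central}\eqref{it:large} gives an order zero map satisfying~\eqref{eq:central} with
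\[
1-\phi(1)\le1_Y\precsim1_V\precsim a.
\]
So $A$ is $\Zz$-stable by \cite[Theorem~4.1]{HO}.
\end{proof}

To return to $k$-graphs, recall from \cite{FMY} the boundary-path space $\partial\Lambda$ and the groupoid $G_\Lambda$ with unit space $\partial\Lambda$. This is the union of the bisections
\[
Z(\alpha,\beta)=\{(\alpha x,d(\alpha)-d(\beta),\beta x):x\in s(\alpha)\partial\Lambda\},\qquad s(\alpha)=s(\beta).
\]
The sets $Z(\alpha,\beta)\setminus\bigcup_{\lambda\in F}Z(\alpha\lambda,\beta\lambda)$ with $F$ finite form a basis, and $d(x,m,y)=m$ is a continuous homomorphism to $\ZZ^k$. For row-finite $k$-graphs with no sources, the twisted groupoid model below is due to Kumjian, Pask and Sims \cite{KPS}.

\begin{lemma}\label{lem:model}
Let $\Lambda$ be finitely aligned. Then $G_\Lambda$ is amenable, and the kernel of $d$ is principal and AF. If $C^*(\Lambda,c)$ is simple, then $G_\Lambda$ is minimal and $C^*(\Lambda,c)\cong C^*_r(G_\Lambda,\Sigma)$ for some twist $\Sigma$.
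\end{lemma}
\begin{proof}
The kernel is clearly principal. A compact subset of it is covered by finitely many $Z(\alpha,\beta)$ with $d(\alpha)=d(\beta)$. By \cite[Lemma~3.2]{RSY}, the paths involved lie in a finite set $\Pi$ such that the union of the $Z(\alpha,\beta)$ with $\alpha,\beta\in\Pi$ of equal degree and source is closed under multiplication. So the kernel is AF, and in particular amenable. A groupoid with a continuous homomorphism to $\ZZ^k$ whose kernel is amenable is itself amenable \cite[Proposition~9.3]{Sp}.

Let $\Sigma$ be the set of tuples $(z;\alpha,\beta,x)$, with $z\in\TT$ and $s(\alpha)=s(\beta)=r(x)$, modulo the refinements
\[
(z;\alpha,\beta,\lambda x)\sim\big(zc(\alpha,\lambda)\overline{c(\beta,\lambda)};\alpha\lambda,\beta\lambda,x\big).
\]
By the cocycle identity, refining by $\lambda$ and then by $\lambda'$ is the same as refining by $\lambda\lambda'$. Any two triples $(\alpha,\beta,x)$ representing the same arrow have a common refinement. So $\Sigma$ is a circle bundle over $G_\Lambda$, trivialised over each $Z(\alpha,\beta)$. The product $[z;\alpha,\beta,x][z';\beta,\beta',x]=[zz';\alpha,\beta',x]$ respects refinement and makes $\Sigma$ a twist.

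Let $S_\alpha$ be the monomial on $Z(\alpha,s(\alpha))$ with values $[1;\alpha,s(\alpha),x]$. Then $S_\alpha S_\beta=c(\alpha,\beta)S_{\alpha\beta}$. The remaining relations involve only the projections $S_\alpha^*S_\alpha=1_{s(\alpha)\partial\Lambda}$ and $S_\alpha S_\alpha^*=1_{\alpha\partial\Lambda}$, so they hold as in the untwisted case \cite{FMY}. The description of the basis shows that the $S_\alpha$ generate $C^*_r(G_\Lambda,\Sigma)$. This algebra is thus a nonzero quotient of $C^*(\Lambda,c)$, and is isomorphic to it if the latter is simple. Minimality follows because a nontrivial open invariant set gives a nontrivial ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{it:simple}$\implies$\eqref{it:Z}. Identify $A=C^*(\Lambda,c)$ with $C^*_r(G_\Lambda,\Sigma)$ by Lemma~\ref{lem:model}. Every nonzero corner of $A$ is stably isomorphic to $A$.

Suppose that $\partial\Lambda$ has no isolated points. For a vertex $v$, the reduction of $G_\Lambda$ to $v\partial\Lambda$ is a graded Cantor groupoid with AF kernel, and its twisted $C^*$-algebra is the simple corner $s_vAs_v$. This is $\Zz$-stable by Theorem~\ref{thm:groupoid}, in the case covered by Proposition~\ref{prp:comparison}.

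Suppose instead that $x\in\partial\Lambda$ is isolated. Then $1_{\{x\}}A1_{\{x\}}$ is a twisted group algebra of the isotropy group at $x$, which is isomorphic to $\ZZ^j$ for some $j\le k$. If $j=0$, then $A$ is elementary. Otherwise the corner is a simple, hence nonrational, noncommutative torus. It is then approximately divisible \cite{BKR}, and so $\Zz$-stable \cite{TW2}.

\eqref{it:Z}$\implies$\eqref{it:dim}. Elementary algebras have nuclear dimension zero. In the $\Zz$-stable case, apply \cite{CETWW} to $s_vAs_v$.

\eqref{it:dim}$\implies$\eqref{it:simple} is trivial. The final assertion is now the simplicity criterion of \cite{RS, LS}.
\end{proof}

\begin{cor}\label{cor:class}
Let $\Lambda$ be finitely aligned, and suppose that $A=C^*(\Lambda,c)$ is simple and not elementary.
\begin{enumerate}
\item The nuclear dimension of $A$ is zero if $A$ is AF, and is one otherwise.
\item Either $A$ is a UCT Kirchberg algebra, or it is stably finite with stable rank one. If $\Lambda$ is row-finite with no sources, the second case occurs exactly when $\Lambda$ has a faithful graph trace.
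\item Among unital, simple, separable, nuclear, $\Zz$-stable $C^*$-algebras satisfying the UCT, each nonzero corner $pAp$ with $p\in A$ a projection is determined up to isomorphism by its $K$-groups, the class of its unit, its tracial simplex and the pairing of traces with $K_0$. In particular this applies to $A$ when $A$ is unital.
\end{enumerate}
\end{cor}
\begin{proof}
Separable algebras of nuclear dimension zero are exactly the AF algebras \cite{WZ}, which gives (i). A unital simple nuclear $\Zz$-stable algebra is purely infinite or stably finite, and in the latter case has stable rank one \cite{Ror}. These properties pass from $s_vAs_v$ to $A$. For cofinal row-finite $\Lambda$ with no sources, stable finiteness is equivalent to the existence of a faithful graph trace \cite[Theorem~E]{PSS}. This gives (ii). Statement (iii) is the unital classification theorem; see \cite{CGSTW}.
\end{proof}

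\appendix
\section{The grading cannot be omitted}\label{app}

We show that Theorem~\ref{thm:groupoid} does not extend to all minimal amenable groupoids. The algebra below is one of Villadsen's \cite{Vil}, and the Chern class argument is his. Our point is that it has a groupoid model over a Cantor set.

\begin{prop}
There is a minimal, effective, amenable groupoid $G$ with Cantor unit space and abelian isotropy groups such that $C^*_r(G)$ is simple and not $\Zz$-stable.
\end{prop}
\begin{proof}
Starting with $H_1=\ZZ^4$, define recursively
\[
Q_j=H_j/jH_j,\qquad B_j=\{1,\dots,m_j\}\sqcup Q_j,\qquad H_{j+1}=H_j^{m_j},
\]
where $m_j$ is so large that $m_j/|B_j|\ge1-4^{-j}$. Put $n_j=\prod_{l<j}|B_l|$ and $c_j=\prod_{l<j}m_l$, so that $2c_j>n_j$. For $b\le m_j$, let $\iota_b:H_j\to H_{j+1}$ be the $b$th coordinate inclusion. The groups $H_j$ act on the spaces $\prod_{l\ge j}B_l$ by the recursive rules
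\[
h\cdot(bx)=b\,(\iota_b(h)\cdot x)\quad(b\le m_j),\qquad h\cdot(qx)=(q+h)x\quad(q\in Q_j).
\]
For words $\alpha,\beta\in\prod_{l<j}B_l$ and $h\in H_j$, let $g_{\beta,h,\alpha}$ be the partial homeomorphism $\alpha x\mapsto\beta(h\cdot x)$ of $\prod_{l\ge1}B_l$. Its restriction to a smaller cylinder has the same form. So the germs of these maps form an effective ample groupoid $G$. It is minimal because it contains tail equivalence. Any two germs fixing a point can be written as germs of $g_{\alpha,h,\alpha}$ and $g_{\alpha,h',\alpha}$, so they commute.

To see that $G$ is Hausdorff, we check that the set on which $g=g_{\beta,h,\alpha}$ has trivial germ is clopen. We may assume that $\alpha=\beta$ and $h\neq0$. Choose $l\ge j$ such that $h\notin l'H_j$ for all $l'\ge l$. On a cylinder of length $l-1$ in its domain, $g$ is either the identity, or has no fixed points, or moves every sequence with a letter in some $Q_{l'}$ with $l'\ge l$. Such sequences are dense, so in the last two cases no germ is trivial.

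Let $A_j=M_{n_j}\otimes C^*(H_j)=M_{n_j}(C(\widehat H_j))$. Sending $\theta_{\beta\alpha}\otimes h$ to the indicator function of the germs of $g_{\beta,h,\alpha}$ defines homomorphisms $A_j\to C^*_r(G)$. These are compatible with the connecting maps
\[
\theta_{\beta\alpha}\otimes h\longmapsto\sum_{b\le m_j}\theta_{\beta b,\alpha b}\otimes\iota_b(h)+\sum_{q\in Q_j}\theta_{\beta(q+h),\alpha q}\otimes1,
\]
and induce a surjection from $A=\varinjlim A_j$ onto $C^*_r(G)$. Up to unitary equivalence, the $j$th connecting map is the direct sum of the pullbacks along the $m_j$ coordinate projections $\widehat H_{j+1}\to\widehat H_j$ and the evaluations at the $j$-torsion points of $\widehat H_j$. The $j$-torsion points of a fixed torus become dense as $j\to\infty$. So each nonzero element of $A_i$ has nowhere-vanishing image in some later $A_j$, and $A$ is simple. Hence $C^*_r(G)\cong A$. As $A$ is nuclear, $G$ is amenable \cite[Corollary~6.2.14]{ADR}.

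Let $\xi$ be a line bundle on $\TT^2$ with nonzero first Chern class. Let $p$ be a projection over $A_1=C(\TT^4)$ representing the rank-two bundle $\xi\times\xi$. Every tracial state of $A$ takes the value $2$ at $p$. If $A$ were $\Zz$-stable, it would have strict comparison \cite{Ror}. Then $1\precsim p$ in $A$, and hence in some $A_j$.

Over $\widehat H_j=(\TT^4)^{c_j}$, the bundle of $p$ has rank $2n_j$. It is the sum of a trivial bundle and the pullbacks of $\xi\times\xi$ along the $c_j$ coordinate projections, so its $(2c_j)$th Chern class is nonzero. But $1\precsim p$ makes it the sum of a trivial bundle and a bundle of rank $n_j<2c_j$, so that class vanishes. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. \textbf{36}, Geneva, 2000.
\bibitem{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski, \emph{The $C^*$-algebras of row-finite graphs}, New York J. Math. \textbf{6} (2000).
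\bibitem{BKR} B. Blackadar, A. Kumjian and M. R{\o}rdam, \emph{Approximately central matrix units and the structure of noncommutative tori}, $K$-Theory \textbf{6} (1992).
\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $*$-homomorphisms I: unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.
\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \emph{Nuclear dimension of simple $C^*$-algebras}, Invent. Math. \textbf{224} (2021).
\bibitem{CaHS} L. O. Clark, A. an Huef and A. Sims, \emph{AF-embeddability of $2$-graph algebras and quasidiagonality of $k$-graph algebras}, J. Funct. Anal. \textbf{271} (2016).
\bibitem{CJKMST} C. Conley, S. Jackson, D. Kerr, A. Marks, B. Seward and R. Tucker-Drob, \emph{F{\o}lner tilings for actions of amenable groups}, Math. Ann. \textbf{371} (2018).
\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981).
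\bibitem{DZ} T. Downarowicz and G. Zhang, \emph{Symbolic extensions of amenable group actions and the comparison property}, Mem. Amer. Math. Soc. \textbf{281} (2023).
\bibitem{ET} G. Elek and \'A. Tim\'ar, \emph{The almost finite--purely infinite dichotomy for minimal amenable ample groupoids}, arXiv:2610.06713.
\bibitem{EFS} S. Evington, G. Faurot and C. Schafhauser, \emph{The nuclear dimension of extensions and graph $C^*$-algebras}, arXiv:2611.03082.
\bibitem{FMY} C. Farthing, P. S. Muhly and T. Yeend, \emph{Higher-rank graph $C^*$-algebras: an inverse semigroup and groupoid approach}, Semigroup Forum \textbf{71} (2005).
\bibitem{GPS} T. Giordano, I. Putnam and C. Skau, \emph{Affable equivalence relations and orbit structure of Cantor dynamical systems}, Ergodic Theory Dynam. Systems \textbf{24} (2004).
\bibitem{GL} E. Glasner and C. Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.
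\bibitem{HO} I. Hirshberg and J. Orovitz, \emph{Tracially $\Zz$-absorbing $C^*$-algebras}, J. Funct. Anal. \textbf{265} (2013).
\bibitem{HW} I. Hirshberg and J. Wu, \emph{Long thin covers and nuclear dimension}, preprint, 2023.
\bibitem{Kerr} D. Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. \textbf{22} (2020).
\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000).
\bibitem{KPR} A. Kumjian, D. Pask and I. Raeburn, \emph{Cuntz--Krieger algebras of directed graphs}, Pacific J. Math. \textbf{184} (1998).
\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, \emph{On twisted higher-rank graph $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015).
\bibitem{LS} P. Lewin and A. Sims, \emph{Aperiodicity and cofinality for finitely aligned higher-rank graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010).
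\bibitem{LMW} C. Liu, X. Ma and J. Wu, \emph{Groupoid strict comparison for ample groupoids: fiberwise supramenability and topological amenability}, arXiv:2610.08511.
\bibitem{MW} X. Ma and J. Wu, \emph{Almost elementariness and fiberwise amenability for \'etale groupoids}, arXiv:2011.01182.
\bibitem{Nar} P. Naryshkin, \emph{Polynomial growth, comparison, and the small boundary property}, Adv. Math. \textbf{406} (2022).
\bibitem{OAI} OpenAI, \emph{Equivariant Jiang--Su stability for amenable actions in the unital stably finite case}, preprint, 2026.
\bibitem{OPR} E. Ortega, F. Perera and M. R{\o}rdam, \emph{The corona factorization property, stability, and the Cuntz semigroup of a $C^*$-algebra}, Int. Math. Res. Not. (2012).
\bibitem{P} D. Pask, \emph{Nuclear dimension, pure infiniteness and real rank for higher rank graph $C^*$-algebras}, arXiv:2607.27691.
\bibitem{PRRS} D. Pask, I. Raeburn, M. R{\o}rdam and A. Sims, \emph{Rank-two graphs whose $C^*$-algebras are direct limits of circle algebras}, J. Funct. Anal. \textbf{239} (2006).
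\bibitem{PSS} D. Pask, A. Sierakowski and A. Sims, \emph{Unbounded quasitraces, stable finiteness and pure infiniteness}, arXiv:1705.01268.
\bibitem{RSY} I. Raeburn, A. Sims and T. Yeend, \emph{The $C^*$-algebras of finitely aligned higher-rank graphs}, J. Funct. Anal. \textbf{213} (2004).
\bibitem{RS} D. I. Robertson and A. Sims, \emph{Simplicity of $C^*$-algebras associated to higher-rank graphs}, Bull. Lond. Math. Soc. \textbf{39} (2007).
\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of $\Zz$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004).
\bibitem{SWW} A. Sims, B. Whitehead and M. F. Whittaker, \emph{Twisted $C^*$-algebras associated to finitely aligned higher-rank graphs}, Doc. Math. \textbf{19} (2014).
\bibitem{Sp} J. Spielberg, \emph{Groupoids and $C^*$-algebras for categories of paths}, Trans. Amer. Math. Soc. \textbf{366} (2014).
\bibitem{Tak} T. Takeishi, \emph{On nuclearity of $C^*$-algebras of Fell bundles over \'etale groupoids}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014).
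\bibitem{TW1} A. S. Toms and W. Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007).
\bibitem{TW2} A. S. Toms and W. Winter, \emph{$\Zz$-stable ASH algebras}, Canad. J. Math. \textbf{60} (2008).
\bibitem{Vil} J. Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998).
\bibitem{WZ} W. Winter and J. Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. \textbf{224} (2010).
\end{thebibliography}

\end{document}
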